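\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\C}{\mathcal C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Products of Dehn twists which extend over a $3$--manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCullough proved that a product of Dehn twists about disjoint curves in the boundary of a compact orientable $3$--manifold extends over the manifold only if it comes from twists about disks and annuli. We remove the hypotheses of disjointness and orientability. For any finite set of curves in the boundary of any compact $3$--manifold there is an $N$ such that a word in the $N$th powers of their twists extends exactly when it can be cancelled along disks and annuli. For a fixed sequence of curves, the exponents for which the word extends form a finite union of cosets. For disjoint curves in a nonorientable manifold, the square of an extendable product comes from twists about disks, annuli and M\"obius bands, but the product itself need not.
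\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a compact $3$--manifold. A homeomorphism of $\partial M$ \emph{extends} if it is the restriction of a homeomorphism of $M$. McCullough \cite{McC} proved that if $M$ is orientable and a product of Dehn twists about disjoint curves extends, then it is the restriction of a product of twists about disks and annuli. The case of a handlebody is due to Oertel \cite{Oertel}. We allow the curves to intersect and $M$ to be nonorientable.

By a \emph{curve} we mean a two-sided simple closed curve. We write $T_c$ for a chosen Dehn twist about $c$. If $M$ is orientable, we orient it and take all $T_c$ right-handed. A \emph{word} is an expression
\[
w=w(a)=T_{c_1}^{a_1}\cdots T_{c_k}^{a_k},\qquad a\in\Z^k,
\]
and its factors are its \emph{syllables}. Identify a collar of $\partial M$ with $\partial M\times[0,k+1]$, with the boundary at height $k+1$. The \emph{layered link} of the word is $\bigcup_j c_j\times\{j\}$. Let $Y$ be its exterior, and let $\lambda_j$ be the curve on the $j$th boundary torus which is parallel to $c_j\times\{j\}$ in its level.

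We disregard the orientations of loops when speaking of free homotopy. A free homotopy between two of the $\lambda_j$ transports a local orientation of $M$, so it either preserves or reverses the handedness of the chosen twists. A \emph{cancellation} is one of the following operations on a word.
\begin{enumerate}
\item[(C1)] If $\lambda_j$ is contractible in $Y$, delete the $j$th syllable.
\item[(C2)] If $\lambda_i$ and $\lambda_j$ are homotopic in $Y$, with $i<j$, delete the $j$th syllable and replace $a_i$ by $a_i+\varepsilon a_j$. Here $\varepsilon=1$ if the homotopy preserves handedness and $\varepsilon=-1$ otherwise.
\item[(C3)] If $\lambda_j$ is homotopic to itself in $Y$ by a homotopy which reverses handedness, delete the $j$th syllable.
\end{enumerate}
Syllables with exponent zero are dropped. When $M$ is orientable, $\varepsilon=1$ and (C3) does not occur. Put $\delta=1$ if $M$ is orientable and $\delta=2$ if it is not.

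\begin{theorem}\label{thm:main}
Let $M$ be a compact $3$--manifold and let $C_1,\ldots,C_n$ be any curves in $\partial M$. There is an even integer $N>0$ with the following property. A word in these curves, of any length, whose exponents are multiples of $N$ extends if and only if a sequence of cancellations reduces it to the empty word. When it extends, it is isotopic to the restriction of a product of $(N/\delta)$th powers of Dehn twists about disks, annuli and, if $M$ is nonorientable, M\"obius bands.
\end{theorem}

Our second result puts no condition on the exponents. Let $\e_1,\ldots,\e_k$ be the standard basis of $\Z^k$.

\begin{theorem}\label{thm:cosets}
Let $M$ be a compact $3$--manifold, $c_1,\ldots,c_k$ any curves in $\partial M$, and $f$ a homeomorphism of $\partial M$. The set of $a\in\Z^k$ for which $w(a)f$ extends is a finite union of cosets of subgroups. Each subgroup is generated by vectors of the forms $\e_i$ and $\e_i-\e_j$ if $M$ is orientable, and of the forms $2\e_i$ and $2\e_i\pm2\e_j$ if it is not. If $a$ and $a'$ lie in the same one of these cosets, then $w(a')w(a)^{-1}$ is isotopic to the restriction of a product of Dehn twists about disks, annuli and M\"obius bands.
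\end{theorem}

For disjoint curves, Theorem~\ref{thm:main} gives the following.

\begin{theorem}\label{thm:disjoint}
Let $h$ be a homeomorphism of a compact $3$--manifold $M$ whose restriction to $\partial M$ is isotopic to $T_{C_1}^{a_1}\cdots T_{C_n}^{a_n}$, where the $C_i$ are disjoint and all $a_i\neq0$. Then each $C_i$ satisfies one of the following:
\begin{enumerate}
\item it bounds a disk or a two-sided M\"obius band;
\item it cobounds an incompressible annulus with some $C_j$, $j\ne i$;
\item it cobounds, with a parallel copy of itself, an incompressible annulus whose twist restricts to $T_{C_i}^{\pm2}$.
\end{enumerate}
On $\partial M$, the map $h^\delta$ is isotopic to a product of Dehn twists about such surfaces. The exponent $\delta$ cannot be omitted: there is an example with $\partial M$ a torus in which $h$ is not isotopic on $\partial M$ to any product of Dehn twists about disks, annuli and M\"obius bands.
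\end{theorem}

For orientable $M$ this recovers Theorems 1 and 2 of \cite{McC}, except that we do not make the surfaces disjoint from one another, which is done there by a separate surgery argument. The introduction of \cite{McC} suggests that those theorems extend to nonorientable manifolds once M\"obius bands are allowed. Theorem~\ref{thm:disjoint} shows that for Theorem~2 of \cite{McC} this is false as stated, and true after squaring.

Positive words behave especially simply. For disjoint curves on a handlebody, the next statement is \cite[Corollary 2.9]{Hensel}.

\begin{corollary}\label{cor:positive}
Let $M$ be compact and orientable, and let $C_1,\ldots,C_n$ be any curves in $\partial M$. There is an $N$ such that a word in these curves whose exponents are positive multiples of $N$ extends if and only if each of its curves bounds a disk in $M$. If $M$ is a handlebody, this holds for all words whose exponents are at least $N$.
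\end{corollary}

\begin{proof}
Suppose such a word is nonempty and extends. No two exponents have opposite signs, so Proposition~\ref{prop:key} below gives a cancellation (C1). The curve being deleted bounds a disk, and the shorter word extends by Lemma~\ref{lem:cancel}. Now induct. The converse is clear.
\end{proof}

Koberda \cite{Koberda} proved that large powers of Dehn twists generate a right-angled Artin group; see also Seo \cite{Seo}. That result determines which of our words are trivial, while Theorem~\ref{thm:main} determines which extend. Biringer, Johnson and Minsky \cite{BJM} and Biringer and Lecuire \cite{BL} characterize when a power of a single pseudo-Anosov or reducible map extends over some compression body in $M$. Rieck and Yamashita \cite{RY} study cosmetic surgeries on a fixed link, which is close to the setting of Theorem~\ref{thm:cosets}.

We regard twists as surgeries, following Lickorish \cite{Lickorish}, and use intersection graphs and the parity rule, as in Gordon and Litherland \cite{GL} and Culler, Gordon, Luecke and Shalen \cite{CGLS}. The main new step is Lemma~\ref{lem:band}, whose constant does not depend on the number of components of the link.

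In the first assertion of Theorem~\ref{thm:main}, $N$ must depend on the curves. Let $M=F\times I$ with $F$ closed and orientable, let $c$ and $d$ intersect essentially in $F\times\{1\}$, and put $d'=T_c^N(d)$. The word $T_c^NT_d^NT_c^{-N}T_{d'}^{-N}$ represents the identity. The only candidate for a cancellation would turn it into $T_d^NT_{d'}^{-N}$, which does not extend, so by Lemma~\ref{lem:cancel} there is none. We do not know whether the second assertion holds with $N$ depending only on $M$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $F$ be a properly embedded two-sided disk, annulus or M\"obius band, with its standard effective circle action. The \emph{Dehn twist about $F$} is supported in a product neighborhood $F\times[0,1]$ and rotates $F\times\{s\}$ through the angle $2\pi s$. It restricts to a single twist about each circle of $\partial F$.

For a $3$--manifold $Z$, let $\wt Z$ be its oriented double cover, which consists of two oppositely oriented copies of $Z$ when $Z$ is orientable. A curve $c\subset\partial Z$ has two lifts. For a lift $\tilde c$, let $t_{\tilde c}$ be that one of $T_c^{\pm1}$ which lifts to a right-handed twist about $\tilde c$. The two lifts give inverse twists. If an annulus has a lift bounded by $\tilde c\cup\tilde c'$, then its twist restricts to $(t_{\tilde c}t_{\tilde c'}^{-1})^{\pm1}$. The hypothesis of (C3) says that the two lifts of $\lambda_j$ are homotopic in $\wt Y$.

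By the Loop Theorem, a curve in $\partial Z$ either bounds a disk or has infinite order in $\pi_1(Z)$. We also use the following case of Waldhausen's Generalized Loop Theorem \cite{Waldhausen}, \cite[p.~55]{Hempel}: \emph{if two disjoint curves in the boundary of an orientable $3$--manifold are noncontractible in the manifold and have freely homotopic nonzero powers, then they cobound an embedded annulus.} We need a version without orientability.

\begin{lemma}\label{lem:annulus}
Let $c$ and $c'$ be disjoint curves in $\partial Z$ with lifts $\tilde c$ and $\tilde c'$ that are homotopic in $\wt Z$. Then both curves bound disks, or both bound two-sided M\"obius bands, or they cobound an annulus having a lift bounded by $\tilde c\cup\tilde c'$. In each case $t_{\tilde c}^{m}t_{\tilde c'}^{-m}$ is the restriction of a product of $m$th powers of twists about these surfaces, for every $m$.
\end{lemma}

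\begin{proof}
We may assume that the curves are noncontractible. Then $\tilde c\cup\tilde c'$ bounds an embedded annulus $A$ in $\wt Z$. In general position, its projection to $Z$ has disjoint double circles as its only singularities. Near each of these the image is a bundle over the circle whose fiber is a cross. If the double circle has two preimages in $A$, the bundle is trivial, and the preimages are both essential or both inessential in $A$. If it has a single preimage $J$, the monodromy exchanges the two bars of the cross. Since $J$ is two-sided in $A$, the monodromy is then a reflection, so the double circle is orientation-reversing in $Z$.

Take an innermost inessential preimage $J$, bounding a disk $\Delta\subset A$. If $J$ is paired with another circle, replace the disk bounded by that circle with a parallel copy of $\Delta$. If $J$ is paired with itself, cut out $\Delta$, reglue it after a half turn, and round the corners. In this way we remove all inessential preimages. If two essential circles are paired, cut out the annulus between them, reglue it with its ends exchanged, and round the corners.

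Each operation lowers the number of double circles and creates no triple points. The first two leave some spanning arc unchanged, and the third only reverses a loop traversed by a spanning arc. So the singular annulus continues to have a lift bounded by $\tilde c\cup\tilde c'$.

If no double circles remain, we have the required annulus. Otherwise all remaining preimages are essential and paired with themselves. The part of $A$ between $c$ and the nearest of them then maps onto an embedded M\"obius band. Its core is orientation-reversing, so it is two-sided. The same holds at $c'$.
\end{proof}

Let $\mu_j$ be the meridian on the $j$th torus of $\partial Y$, and let $Y(a)$ be the result of filling each torus along $\mu_j+a_j\lambda_j$. With suitable orientations of $\mu_j$ and $\lambda_j$, this filling amounts to cutting $M$ along level $j$ and regluing by $T_{c_j}^{a_j}$ \cite{Lickorish}. Put $u_l=T_{c_1}^{a_1}\cdots T_{c_l}^{a_l}$ and $c_l'=u_l(c_l)=u_{l-1}(c_l)$. The maps $u_l\times\mathrm{id}$ between levels $l$ and $l+1$ fit together to give a homeomorphism
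\[
\Phi_a\colon Y(a)\to M,\qquad \Phi_a|_{\partial M}=w(a).
\]
It carries $Y$ to the exterior of the layered link of $c_1',\ldots,c_k'$, taking $\lambda_l$ to the new $\lambda_l$ and $\mu_l+a_l\lambda_l$ to the new meridian. Moreover, with $T_{c_l'}=u_lT_{c_l}u_l^{-1}$,
\begin{equation}\label{eq:shift}
w(a+x)=T_{c_1'}^{x_1}\cdots T_{c_k'}^{x_k}\,w(a).
\end{equation}

The hypothesis of a cancellation depends only on the sequence of curves. Its \emph{vector} is $v=\e_j$ for (C1) and (C3), and $v=\e_i-\varepsilon\e_j$ for (C2).

\begin{lemma}\label{lem:cancel}
Let $v$ be the vector of a cancellation. For all $a\in\Z^k$ and $m\in\Z$, the map $w(a+\delta mv)w(a)^{-1}$ is isotopic to the restriction of a product of $m$th powers of Dehn twists about disks, annuli and M\"obius bands in $M$.
\end{lemma}

\begin{proof}
Using $\Phi_a$ and \eqref{eq:shift}, we may assume $a=0$. In case (C1), $c_j$ is contractible in $M$ and bounds a disk. In case (C3), the two lifts of $c_j$ are homotopic in $\wt M$. Lemma~\ref{lem:annulus}, applied to $c_j$ and a parallel copy, then expresses $T_{c_j}^{2m}$ as required.

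In case (C2), the homotopy determines lifts $\tilde c_i$ and $\tilde c_j$, and we must express $t_{\tilde c_i}^{\delta m}t_{\tilde c_j}^{-\delta m}$ for every $m$. Let $Z$ be the exterior of $c_i\times\{i\}$ alone, and apply Lemma~\ref{lem:annulus} to the curves $\lambda_i$ and $c_j$ in $\partial Z$. If they bound disks or M\"obius bands, the previous paragraph deals with each factor separately. Otherwise they are noncontractible and cobound an annulus $A$, which has a lift joining $\tilde\lambda_i$ to $\tilde c_j$.

Let $V\subset Z$ be the vertical annulus from a parallel copy of $\lambda_i$ to $c_i\subset\partial M$. Make $A$ transverse to $V$, and remove inessential circles of intersection by exchanging disks. All arcs of $A\cap V$ have both ends on $\partial M$, so they are inessential in both annuli. Boundary-compress $A$ along an outermost disk of $V$, and discard the disk component of the result. This leaves an annulus from $\lambda_i$ to a curve which is disjoint from $c_j$ and meets $c_i$ in fewer points than $c_j$ does.

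Repeating, we obtain curves $c_j=d_0,d_1,\ldots,d_r=c_i$, with consecutive ones disjoint. They have lifts $\tilde d_l$ homotopic to $\tilde\lambda_i$ in $\wt M$, beginning with $\tilde c_j$ and ending with $\tilde c_i$. Now $t_{\tilde c_i}^{\delta m}t_{\tilde c_j}^{-\delta m}$ is the telescoping product of the maps $t_{\tilde d_l}^{\delta m}t_{\tilde d_{l-1}}^{-\delta m}$, and Lemma~\ref{lem:annulus} applies to each of these.
\end{proof}

The next proposition, proved in Section~\ref{sec:key}, supplies the cancellations.

\begin{proposition}\label{prop:key}
Let $M$ be a compact $3$--manifold, $\C$ a finite set of curves in $\partial M$, and $f$ a homeomorphism of $\partial M$. There are an integer $D>0$ and, for each $s\geq0$, an integer $N_s$ with the following property. Let $w$ be a nonempty word in $\C$ such that $wf$ extends, all $|a_j|\geq N_s$, and all but at most $s$ of the $a_j$ are multiples of $D$. Then $w$ admits a cancellation.

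If $M$ is orientable, the cancellation can be taken to be \textup{(C1)}, or \textup{(C2)} with $a_ia_j<0$. If $M$ is an orientable handlebody, one can take $D=1$.
\end{proposition}

We can now prove Theorem~\ref{thm:main}. Take $f$ to be the identity, and let $N\geq N_0$ be an even multiple of $D$. Consider words whose exponents are multiples of $N$. A cancellation takes such a word to a shorter one of the same kind, by adding $\pm a_jv$ to the exponent vector. By Lemma~\ref{lem:cancel}, the two words differ by the restriction of a product of $(N/\delta)$th powers of twists about disks, annuli and M\"obius bands. In particular, one extends if and only if the other does. By Proposition~\ref{prop:key}, a word which extends can be shortened until it is empty. An orientable manifold contains no two-sided M\"obius bands, so the theorem follows. \qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

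For a link $L=L_1\cup\cdots\cup L_k$ in $M$, let $M_l$ be the exterior of $L_1\cup\cdots\cup L_l$. Thus $M_0=M$ and $M_k=Y$. We now call $L$ layered if $L_l=\gamma_l\times\{l\}$, where each $\gamma_l$ is a union of disjoint curves in $\partial M$.

Suppose that $M$ is oriented, and that $\beta\subset\partial M$ is an oriented multicurve which is null-homologous in $M$. Consider the oriented properly embedded surfaces $\wh Q$ with boundary $\beta$ which are transverse to $L$ and have no closed components. Call $\wh Q$ \emph{least} if it minimizes
\[
\bigl(-\chi(\wh Q),\ |\wh Q\cap L_1|,\ \ldots,\ |\wh Q\cap L_k|\bigr)
\]
in the lexicographic order.

\begin{lemma}\label{lem:least}
If $\wh Q$ is least, then $\wh Q\cap M_l$ is $\pi_1$--injective in $M_l$ for every $l$. If moreover $L$ is layered, then $|\wh Q\cap L_l|\leq|\beta\cap\gamma_l|$ for every $l$.
\end{lemma}

\begin{proof}
If the first assertion fails, the Loop Theorem gives a compressing disk $\Delta$ for $\wh Q\cap M_l$ in $M_l$. If $\partial\Delta$ bounds no disk in $\wh Q$, then compressing and discarding any closed component raises $\chi$, since that component is not a sphere. If $\partial\Delta$ bounds a disk in $\wh Q$, that disk meets $L_1\cup\cdots\cup L_l$. Replacing it by $\Delta$ preserves $\chi$, raises none of the first $l$ intersection numbers, and lowers one of them. Both cases contradict the choice of $\wh Q$.

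For the second assertion, push $\wh Q$ vertically into the part of $M$ below height $l-\frac12$, keeping it fixed near and below level $l-1$. Then add $\beta\times[l-\frac12,k+1]$. The new surface has the same $\chi$ and the same first $l-1$ intersection numbers, and it meets $L_l$ in $|\beta\cap\gamma_l|$ points.
\end{proof}

Let $L$ be layered and $M$ oriented. On the torus $K$ around a component of $L$, use the basis $\mu_K,\lambda_K$ that corresponds to right-handed twisting. These bases all have the same intersection number in $\partial Y$. The \emph{slope} of $x\mu_K+y\lambda_K$ is $y/x$. Let $\chi_-(P)$ denote the sum of $\max(0,-\chi)$ over the components of a surface $P$.

\begin{lemma}\label{lem:band}
For every integer $E\geq1$ there is an $n_0$ with the following property. Let $L$ be a layered link in a compact oriented $3$--manifold $M$, let $\wh Q$ be a least surface with boundary $\beta$, and put $Q=\wh Q\cap Y$. Let $P\subset Y$ be a properly embedded, oriented, $\pi_1$--injective surface, each component of which meets $\partial M$. Let $p$ be the number of circles of $\partial P$ lying on those tori around $L$ which meet $Q$. Assume:
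\begin{enumerate}
\item the number of components of $\beta$, and the numbers $-\chi(\wh Q)$, $|\beta\cap\partial P|$ and $|\beta\cap\gamma_l|$ for all $l$, are at most $E$;
\item $p\geq1$ and $\chi_-(P)\leq Ep$;
\item on each torus $K$ around $L$ that $P$ meets, $\partial P$ consists of essential curves of a finite slope $\sigma_K$ with $|\sigma_K|\geq n_0$.
\end{enumerate}
Then there are tori $K$ and $K'$ with $\sigma_K\sigma_{K'}<0$ such that nonzero powers of $\lambda_K$ and $\lambda_{K'}$ are freely homotopic in $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:least}, $\wh Q$ meets each level of $L$ in at most $E$ points. We begin with a consequence.

\smallskip
\noindent$(*)$ \emph{Suppose that more than $E$ disks in $\wh Q$ have disjoint interiors, and that their boundaries lie in $Q$ and are all freely homotopic in $Y$. Then none of the disks meets $L$.}
\smallskip

If some of them do, let $L_l$ be the lowest level met by any of the disks, say by $R$. One of the disks misses $L_l$, and hence lies in $M_l$. Therefore $\partial R$ is contractible in $M_l$. But $\partial R$ is essential in $\wh Q\cap M_l$, because $R$ meets $L_l$ and the other side of $\partial R$ contains a circle of $\beta$. This contradicts Lemma~\ref{lem:least} and proves $(*)$.

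Arrange that on each torus $K$ the curves of $\partial P$ and $\partial Q$ are straight, and that $P$ is transverse to $Q$. Let $q_K\leq E$ be the number of circles of $\partial Q$ on $K$. An \emph{edge} is an arc of $P\cap Q$ with both ends on the tori around $L$.

Every edge is essential in both surfaces. For suppose that an edge is inessential in $P$. Then it is homotopic in $Y$, relative to its ends, into one of the tori. If its ends lie on different circles of $\partial Q$, these circles are homotopic in $Y$ along the edge, and so in $Q$ by $\pi_1$--injectivity. They then bound an annular component of $Q$, which is impossible since every component meets $\partial M$. So both ends lie on one circle of $\partial P$ and on one circle of $\partial Q$, and they are intersection points of the same sign. This too is impossible, since the ends of an arc of intersection of oriented surfaces have opposite signs. The same argument applies with $P$ and $Q$ exchanged.

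Each of the $p$ circles meets $\partial Q$ at least $n_0$ times, and at most $E$ arcs of $P\cap Q$ reach $\partial M$. So there are at least $(n_0p-E)/2$ edges. They lie in components of $P$ of negative Euler characteristic, and hence fall into at most $3\chi_-(P)\leq3Ep$ parallel classes in $P$. Some class therefore has at least $(n_0-E)/(6E)$ members. It spans a rectangle $B\subset P$, two sides of which lie on tori $K$ and $K'$, possibly equal. Every arc of $P\cap Q$ that meets these sides belongs to the class.

Let $\nu$ bound the number of parallel classes of disjoint essential arcs in any surface obtained from a component of $\wh Q$ by removing at most two open disks. We can take $\nu$ to depend only on $E$. Put $m=4\nu+8E$. If $n_0$ is large, then by taking every $(q_Kq_{K'})$th edge of $B$ we obtain edges $\eta_0,\ldots,\eta_m$, directed from the side on $K$ to the side on $K'$. They all start on one circle $X$ of $\partial Q$ and end on one circle $X'$.

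Give $X$ and $X'$ length $1$ and the boundary orientation of $Q$. Direct $\lambda_K$ and $\lambda_{K'}$ in the sense in which the sides of $B$ cross $Q$ as the index increases. Between $\eta_t$ and $\eta_{t+1}$, the first side of $B$ goes $q_{K'}$ times around $\lambda_K$, and the second goes $q_K$ times around $\lambda_{K'}$. They advance along $X$ and $X'$ by
\[
\theta=\pm q_{K'}/\sigma_K\qquad\text{and}\qquad\theta'=\pm q_K/\sigma_{K'}.
\]
The two signs $\pm$ are equal, because the two sides cross $Q$ in the same normal direction and $Q$ and $Y$ are oriented. Take $n_0$ large enough that $m|\theta|<1$ and $m|\theta'|<1$. Let $Q^\circ$ be the component of $\wh Q$ containing $X$, with the open disks bounded by $X$ and $X'$ removed.

Suppose first that $X=X'$. Then $\theta=\theta'$, and a single rotation of $X$ takes the start of each $\eta_t$ to its end. Three of the $\eta_t$ cannot be parallel in $Q^\circ$ with coherent directions, for their starts and their ends would then have opposite cyclic orders on $X$. So at most four are mutually parallel, and at least $m+1-4\nu>8E$ of them are inessential in $Q^\circ$.

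Each inessential $\eta_t$ cuts off a disk. These disks are nested or disjoint, and a nested chain has at most four members. So more than $2E$ of the disks are pairwise disjoint. The boundary of each consists of $\eta_t$ and an arc running from its end to its start, either positively or negatively along $X$. More than $E$ of the disks use the same direction, and sliding along $B$ shows that their boundaries are freely homotopic in $Y$. By $(*)$ they miss $L$. Then some $\eta_t$ is inessential in $Q$, a contradiction.

Hence $X\neq X'$, and all the $\eta_t$ are essential in $Q^\circ$. Let $\xi_t\subset X$ be the arc of signed length $\theta$ from the start of $\eta_t$ to the start of $\eta_{t+1}$. Define $\xi_t'\subset X'$ similarly, using $\theta'$ and the ends. The members of a parallel class in $Q^\circ$ are consecutive around $X$. So at least $m-\nu>E$ of the $\xi_t$ are sides of rectangles $R_t\subset Q^\circ$ lying between $\eta_t$ and $\eta_{t+1}$, and these have disjoint interiors. The side of $R_t$ on $X'$ contains the end of no other $\eta_r$, so it is $\xi_t'$.

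The oriented boundary of $R_t$ runs forwards along one of $\xi_t,\xi_t'$ and backwards along the other. Therefore $\theta\theta'<0$, and so $\sigma_K\sigma_{K'}<0$. Sliding along $B$ shows that every $\partial R_t$ is freely homotopic in $Y$ to
\[
\lambda_K^{-q_{K'}}\,\eta_0\,\lambda_{K'}^{q_K}\,\eta_0^{-1}.
\]
By $(*)$, the $R_t$ miss $L$, so this loop is contractible in $Y$.
\end{proof}

Two further lemmas will provide surfaces which are forced to meet the link.

\begin{lemma}\label{lem:cover}
Let $c\subset\partial M$ be a curve which is noncontractible in the compact $3$--manifold $M$. Then some finite oriented cover of $M$ contains a properly embedded oriented surface whose boundary has nonzero algebraic intersection with a component of the preimage of $c$.
\end{lemma}

\begin{proof}
Passing to a cover, assume that $M$ is orientable. By the prime decomposition, $\pi_1(M)$ retracts onto the fundamental group $G$ of a compact orientable irreducible manifold with $c$ in its boundary, and $c$ has infinite order in $G$. The fundamental group of such a manifold with nonempty boundary has a finite-index subgroup that embeds in a right-angled Artin group \cite{Wise,PW1,PW2}. By \cite[Theorem 2.2]{Agol}, $G$ therefore has finite-index subgroups $G_0\geq G_1\geq\cdots$ with trivial intersection, such that $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i;\mathbb Q)$.

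Some power of $c$ lies in $G_i\setminus G_{i+1}$ for some $i$. In the cover of $M$ corresponding to the preimage of $G_i$, a component of the preimage of $c$ is then nonzero in rational homology. Duality gives the surface.
\end{proof}

The next lemma uses the construction of Bonahon's characteristic compression body \cite{Bonahon}. Call $l$ a \emph{drop} if some loop in $\partial M$ is contractible in $M_{l-1}$ but not in $M_l$.

\begin{lemma}\label{lem:drop}
The number of drops is at most $r=\sum_F\max(0,1-\chi(F))$, where $F$ runs over the components of $\partial M$.
\end{lemma}

\begin{proof}
Inside $M_k$, attach $2$--handles to a thin collar of $\partial M$, each along an essential curve in the current inner boundary, until the inner boundary is incompressible in the rest of $M_k$. It is then $\pi_1$--injective on both sides. So a loop in $\partial M$ is contractible in $M_k$ if and only if it is contractible in the submanifold just built. Continue attaching handles in the same way in $M_{k-1}$, then in $M_{k-2}$, and so on. If $l$ is a drop, at least one handle is added on passing from $M_l$ to $M_{l-1}$. Each handle lowers the sum of $\max(0,1-\chi)$ over the components of the inner boundary.
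\end{proof}

We now prove Proposition~\ref{prop:key}. Assume that the word admits neither (C1) nor (C3). We must find (C2). Call a quantity \emph{bounded} if it has a bound depending only on $M$, $\C$, $f$ and $s$.

\medskip
\emph{Step 1: the surface $P$.} For each $C\in\C$, fix a finite oriented cover of $M$ and a null-homologous oriented multicurve $\alpha_C$ in its boundary, as follows. If $f^{-1}(C)$ is contractible in $M$, let $\alpha_C$ be a lift of it to a connected oriented cover of degree $\delta$. Otherwise, let $\alpha_C$ be the boundary of the surface given by Lemma~\ref{lem:cover} for $f^{-1}(C)$. In the latter case, if $M$ is an orientable handlebody, use instead the trivial cover and the boundary of a system of disks cutting $M$ into a ball. Let $d$ be the largest degree of these covers, and put $D=d!$.

Since $wf$ extends, composing $\Phi_a$ with the inverse of an extension gives a homeomorphism $Y(a)\to M$ which restricts to $f^{-1}$ on the boundary. Use it to pull back the cover and multicurve chosen for $C=c_k$. Let $Y'$ be the resulting cover of $Y$. In the cover of $Y(a)$, choose a surface bounded by the multicurve which is least with respect to the preimage of the cores of the filling solid tori, regarded as a single sublink. Let $P_0$ be its intersection with $Y'$, and let $p_0$ be the number of points in which it meets the cores.

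By Lemma~\ref{lem:least}, $P_0$ is $\pi_1$--injective. Also $\chi_-(P_0)$ exceeds $p_0$ by at most a bounded amount. We claim that $p_0\geq1$. If $f^{-1}(c_k)$ is contractible, the least surface is a disk. It meets the cores, since otherwise $\lambda_k$ would be contractible in $Y$. If $f^{-1}(c_k)$ is not contractible, note that the $k$th core is homotopic to $c_k$ in $Y(a)$. So a component of its preimage has nonzero algebraic intersection with the surface. In the handlebody case, the least surface consists of disks cutting $Y(a)$ into a ball, and the noncontractible $k$th core must meet them.

\medskip
\emph{Step 2: comparison fillings.} Let $\rho_l\in[0,D)$ be the residue of $a_l$ modulo $D$. Let $J$ be the set of $l$ such that $l$ is a drop or $\rho_l\neq0$. By Lemma~\ref{lem:drop}, $|J|\leq r+s$. We claim that for each $j$ there is a vector $b\in\Z^k$ with bounded entries such that
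\begin{itemize}
\item $b\equiv a\pmod D$, and $b_l=0$ for $l\notin J$;
\item $c_j'=T_{c_1}^{b_1}\cdots T_{c_{j-1}}^{b_{j-1}}(c_j)$ is noncontractible in $M$.
\end{itemize}

Put $b_l=\rho_l$ for $l\geq j$. The manifold $M_{j-1}$ is homeomorphic to the part of $Y$ below height $j-\frac12$, and $\lambda_j$ is noncontractible in $Y$. So $c_j$ is noncontractible in $M_{j-1}$. We proceed downwards. Given a curve $c\subset\partial M$ noncontractible in $M_l$, we choose $b_l$ so that $T_{c_l}^{b_l}(c)$ is noncontractible in $M_{l-1}$. If $T_{c_l}^{\rho_l}(c)$ has this property, take $b_l=\rho_l$. This is always so when $l\notin J$. Otherwise take $b_l=\rho_l+m$, where $m$ is a positive multiple of $D$ which is large in terms of $|c\cap c_l|$.

To see that this works, suppose that it does not. (The situation is that of Wu's theorem on compressing fillings \cite{Wu}, but we can use Lemma~\ref{lem:band}.) Then $c$ bounds a disk in each of the fillings of $M_l$ along $\mu_l+\rho_l\lambda_l$ and $\mu_l+(\rho_l+m)\lambda_l$, and every such disk meets the core. The first filling is a copy of $M_{l-1}$, in which the core is a layered link with one level. Apply Lemma~\ref{lem:band} in its oriented double cover, with $\beta$ the preimage of $c$.

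The least surface $\wh Q$ is a pair of disks, and it meets at least one of the two lifts of the core. For $P$, take the preimage of a disk in the second filling, bounded by a parallel copy of $c$ and meeting the core minimally, with a neighborhood of the core removed. This surface is $\pi_1$--injective by the Loop Theorem. It has equally many boundary circles on the two tori, with slopes $m$ and $-m$. So the hypotheses hold with $E=2+2|c\cap c_l|$ once $m$ is large. It follows that the two lifts of $\lambda_l$ have homotopic nonzero powers in $\wt M_l$, and hence in $\wt Y$. By the Generalized Loop Theorem, (C3) applies, contrary to assumption.

At most $r+s$ of the $b_l$ are nonzero. By induction on the number of nonzero entries already chosen, the curves $c$ that occur lie in a finite set independent of the word, and the $b_l$ are bounded. This proves the claim.

\medskip
\emph{Step 3: comparing the surfaces.} The curves $c_j'$ of Step 2 lie in a finite set independent of the word. For each noncontractible curve in that set, fix a cover and a surface as in Lemma~\ref{lem:cover}, with no closed components. Since $J$ does not depend on $j$, only a bounded number of pairs $(b,c_j')$ occur as $j$ varies. Choose a pair $(b,c')$ such that the levels $j$ assigned to it carry at least $p_0/E_0$ of the $p_0$ circles of $\partial P_0$ on the tori, where $E_0$ is bounded.

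Identify $Y(b)$ with $M$ by $\Phi_b$. In the cover $Y'\to Y$, both $\mu_l+a_l\lambda_l$ and $\lambda_l^D$ have trivial monodromy. Hence so does $\mu_l+b_l\lambda_l$, and $Y'$ extends to a cover of $Y(b)=M$. Let $\wh M$ be the fiber product of this cover with the cover fixed for $c'$, and orient it. Its degree is bounded, and the preimage $\wh Y$ of $Y$ is the exterior of a layered link in $\wh M$. Let $P\subset\wh Y$ be the preimage of $P_0$. Let $\beta$ be the preimage of the boundary of the surface fixed for $c'$, and let $\wh Q$ be a least surface with boundary $\beta$.

We check the hypotheses of Lemma~\ref{lem:band} with a bounded $E$. The surface $P$ is $\pi_1$--injective, and each of its components meets $\partial\wh M$. The multicurves $\beta$, $\gamma_l$ and $\partial P\cap\partial\wh M$ project with bounded degree to curve systems in $\partial M$ taken from a finite list independent of the word. We may put these in general position once and for all. Also $-\chi(\wh Q)$ is at most the corresponding number for the preimage of the fixed surface. This gives (1).

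Consider a circle of $\partial P_0$ over one of the chosen levels. In the fiber product, its preimage contains a circle on a torus whose core has nonzero algebraic intersection with $\wh Q$. That torus meets $\wh Q$. Thus $p\geq p_0/E_0$, which with Step 1 gives (2).

On a torus over level $l$, the meridian covers $\mu_l+b_l\lambda_l$ once, and the longitude covers $\lambda_l$ with some bounded degree $g$. The slope of $\partial P$ there is $\pm(a_l-b_l)/g$, with the plus sign when $T_{c_l}$ is right-handed for the orientation near that torus. So (3) holds if $N_s$ is large. We also take $N_s$ larger than the bound for the $b_l$, so that $a_l-b_l$ has the sign of $a_l$.

Lemma~\ref{lem:band} now gives two tori of $\wh Y$, with slopes of opposite signs, whose longitudes have homotopic nonzero powers. The orientation of $\wh Y$ determines an orientation-preserving covering map from $\wh Y$ to $\wt Y$. The sign of the slope depends only on the image torus in $\wt Y$, so the two images are distinct. By the Generalized Loop Theorem, they carry homotopic lifts of some $\lambda_i$ and $\lambda_j$. Since (C3) does not apply, $i\neq j$, and we have (C2). If $M$ is orientable, the two lifts lie in the same copy of $Y$, so the opposite signs mean that $a_ia_j<0$. \qed

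\section{Proof of Theorem~\ref{thm:cosets}}

Let $\mathcal E$ be the set of $a$ for which $w(a)f$ extends. We use induction on $k$, the case $k=0$ being trivial. Consider a slice $\mathcal E\cap\{a_j=\rho\}$. Moving the syllable $T_{c_j}^\rho$ to the right end replaces each later curve by its image under $T_{c_j}^\rho$, and replaces $f$ by $T_{c_j}^\rho f$. So by induction every slice has the structure described in the theorem.

Suppose that the sequence $c_1,\ldots,c_k$ admits a cancellation, with vector $v$. The $j$th coordinate of $v$ is $\pm1$ for some $j$. By Lemma~\ref{lem:cancel}, translation by $\delta v$ preserves $\mathcal E$, and changes $w(a)$ by the restriction of a product of twists of the required kinds. Then
\[
\mathcal E=\bigcup_{0\leq\rho<\delta}\bigl(\mathcal E\cap\{a_j=\rho\}\bigr)+\Z\,\delta v,
\]
and the theorem follows.

If the sequence admits no cancellation, apply Proposition~\ref{prop:key} with $s=k$. It shows that every $a\in\mathcal E$ has a coordinate with $|a_j|<N_k$. So $\mathcal E$ is a finite union of slices. \qed

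\section{Disjoint curves}

We finish with the proof of Theorem~\ref{thm:disjoint}. Let $\Lambda\subseteq\Z^n$ be generated by the exponent vectors of the twists about those disks, annuli and two-sided M\"obius bands whose boundary circles are parallel to the $C_i$. The nonzero generators have the forms $\e_i$, $2\e_i$ and $\e_i\pm\e_j$, up to sign. When $M$ is orientable, only $\e_i$ and $\e_i-\e_j$ occur. Hence $\Z^n/\Lambda$ is a direct sum of copies of $\Z$ and $\Z/2$, and it is torsion-free when $M$ is orientable.

The twists $T_{C_i}$ commute, so the word with exponent vector $Na$ is the restriction of $h^N$. By Theorem~\ref{thm:main}, it can be cancelled to the empty word. A homotopy in $Y$ is also a homotopy in $M$. So the Loop Theorem and Lemma~\ref{lem:annulus} show that each cancellation changes the exponent vector by an element of $\Lambda$. Therefore $Na\in\Lambda$, and so $\delta a\in\Lambda$. This is the assertion about $h^\delta$.

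Since $a_i\neq0$, some generator of $\Lambda$ has nonzero $i$th coordinate. If that generator comes from a compressible annulus, then $C_i$ bounds a disk. This gives the three alternatives.

It remains to construct the example. It uses the change of invariants that occurs when an exceptional fiber of order two is carried around an orientation-reversing loop, which is familiar from Seifert's classification \cite{Seifert}. Let $F$ be a M\"obius band with an open disk removed. Let $b_0$ be the boundary of the M\"obius band and $b_1$ the boundary of the disk. Form $M$ from $F\times S^1$ by filling $b_1\times S^1$ along $2b_1+\varphi$, where $\varphi$ is the $S^1$--fiber.

Sliding the hole around the M\"obius band gives a homeomorphism of $F$ which is the identity on $b_0$ and reverses $b_1$. Take its product with the identity of $S^1$. Follow this by the twist about a vertical annulus from $b_0\times S^1$ to $b_1\times S^1$, in the direction taking $b_1$ to $b_1+\varphi$. The effect on the filling curve is
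\[
2b_1+\varphi\ \longmapsto\ -2b_1+\varphi\ \longmapsto\ -2b_1-\varphi .
\]
So the composition extends to a homeomorphism $h$ of $M$. On the torus $\partial M$, it is a single Dehn twist about $\varphi$, and it acts nontrivially on $H_1(\partial M;\Z/2)$.

We show that every twist about a disk, annulus or M\"obius band acts trivially on this group. We have
\[
\pi_1(M)=\langle x,y,\varphi\mid \varphi\text{ central},\ y^2\varphi=1\rangle,\qquad b_0=x^2y,
\]
and an element reverses orientation exactly when its exponent sum in $x$ is odd. The quotient by $\varphi$ is $\Z*\Z/2$, in which $x^2y$ has infinite order. Since $\varphi$ has infinite order in $H_1(M)$, the torus $\partial M$ is incompressible. So twists about disks are trivial on $\partial M$. The boundary circles of an annulus are both trivial or are parallel, so its twist restricts to an even power of a single twist.

Finally, $M$ contains no properly embedded two-sided M\"obius band. The core of such a band would reverse orientation, and a conjugate $z$ of its image in $\Z*\Z/2$ would satisfy $z^2=(x^2y)^m$ for some $m$. If $m=0$, then $z$ is trivial or conjugate to $y$. If $m\neq0$, then $z$ lies in the centralizer of $(x^2y)^m$, which is generated by $x^2y$. In both cases $z$ has even exponent sum in $x$, a contradiction. Hence no product of twists about disks, annuli and M\"obius bands is isotopic to $h$ on $\partial M$. \qed

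\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem{BJM} I. Biringer, J. Johnson and Y. Minsky, \emph{Extending pseudo-Anosov maps into compression bodies}, arXiv:1011.0021.

\bibitem{BL} I. Biringer and C. Lecuire, \emph{Homoclinic leaves, Hausdorff limits and homeomorphisms}, arXiv:2310.18412.

\bibitem{Bonahon} F. Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 237--270.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem{GL} C. McA. Gordon and R. A. Litherland, \emph{Incompressible planar surfaces in $3$--manifolds}, Topology Appl. 18 (1984), 121--144.

\bibitem{Hempel} J. Hempel, \emph{$3$--Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Hensel} S. Hensel, \emph{Rigidity and flexibility for handlebody groups}, arXiv:1608.03094.

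\bibitem{Koberda} T. Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. 22 (2012), 1541--1590.

\bibitem{Lickorish} W. B. R. Lickorish, \emph{A representation of orientable combinatorial $3$--manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{McC} D. McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. 6 (2006), 1331--1340.

\bibitem{Oertel} U. Oertel, \emph{Automorphisms of three-dimensional handlebodies}, Topology 41 (2002), 363--410.

\bibitem{PW1} P. Przytycki and D. T. Wise, \emph{Graph manifolds with boundary are virtually special}, J. Topol. 7 (2014), 419--435.

\bibitem{PW2} P. Przytycki and D. T. Wise, \emph{Mixed $3$--manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem{RY} Y. Rieck and Y. Yamashita, \emph{The link volume of hyperbolic $3$--manifolds}, arXiv:1211.1839.

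\bibitem{Seifert} H. Seifert, \emph{Topologie dreidimensionaler gefaserter R\"aume}, Acta Math. 60 (1933), 147--238.

\bibitem{Seo} D. Seo, \emph{Powers of Dehn twists generating right-angled Artin groups}, arXiv:1909.03394.

\bibitem{Waldhausen} F. Waldhausen, \emph{Eine Verallgemeinerung des Schleifensatzes}, Topology 6 (1967), 501--504.

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, Princeton University Press, 2021.

\bibitem{Wu} Y.-Q. Wu, \emph{Incompressibility of surfaces in surgered $3$--manifolds}, Topology 31 (1992), 271--279.

\end{thebibliography}

\end{document}
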